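\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gens}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\CF}{\widehat{\operatorname{CF}}}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\title{Strong L-spaces and weighted intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Levine and Lewallen's theorem that no strong L-space
has left-orderable fundamental group. The intersection matrix of a strong
Heegaard diagram stays invertible when the intersection points are counted with
arbitrary positive weights, whereas a left-ordering would supply weights that
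make it singular.
\end{abstract}

\maketitle

\section{Introduction}

A Heegaard diagram $\HH$ for a closed, oriented $3$-manifold $Y$ gives both a
presentation of $\pi_1(Y)$ and a basis for Ozsv\'ath and Szab\'o's chain complex
$\CF(\HH)$ \cite{OSz}. Both are read off from the points where the curves of
$\HH$ cross. In this note, we compare the two by attaching a real weight to each
crossing.

A group is \emph{left-orderable} if it is nontrivial and carries a total order
that is preserved by left multiplication. For a rational homology sphere $Y$,
the homology $\HF(Y)$ of $\CF(\HH)$ has rank at least $\abs{H_1(Y;\Z)}$, and $Y$
is an \emph{L-space} when $\HF(Y)$ is free of exactly this rank. Boyer, Gordon,
and Watson \cite{BGW} proposed that these two notions are complementary:

\begin{conj} \label{conj:Lspace}
An irreducible rational homology $3$-sphere has left-orderable fundamental group
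exactly when it is not an L-space.
\end{conj}

Levine and Lewallen \cite{LL} call a rational homology sphere $Y$ a \emph{strong
L-space} if, for some diagram $\HH$, the complex $\CF(\HH)$ itself has rank
$\abs{H_1(Y;\Z)}$. Such a diagram is also called \emph{strong}. They confirmed
the prediction of Conjecture \ref{conj:Lspace} for these manifolds, and our
purpose is to give a simpler proof of their result:

\begin{theorem}[Levine--Lewallen] \label{thm:main}
No strong L-space has left-orderable fundamental group.
\end{theorem}

The main examples of strong L-spaces are the double branched covers of non-split
alternating links \cite{GreeneSpanning}. For these, the theorem is due to Boyer,
Gordon, and Watson \cite{BGW}, with further proofs by Greene
\cite{GreeneAlternating} and Ito \cite{Ito}; all three use presentations that
come from a link diagram. The only earlier proof of the general case that we
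know is the original one \cite{LL}, which also appears in \cite{Lewallen}. It
encodes the Heegaard presentation by a matrix of symbols $0,+,-,*$ and verifies
three conditions on the formal determinant of that matrix. From a left-ordering,
it then builds a cycle in the matrix, whose parity violates one of the
conditions.

We keep two observations from \cite{LL}: a relator with a positive letter must
have a negative letter, and all generators of a strong diagram have the same
sign. We connect them differently, by writing down a real matrix for which the
signs of the generators of $\pi_1(Y)$ form a null vector. This dispenses with
the symbolic matrix, the construction of the cycle, and the parity count. Since
the weights sit on individual intersection points, pairs of curves that cross
with both signs need no separate treatment either.

The device of varying magnitudes while keeping signs fixed is borrowed from the
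theory of sign-nonsingular matrices and L-matrices, where analogues of both of
our lemmas are standard; see Klee, Ladner, and Manber \cite{KLM} and Brualdi and
Shader \cite[Chapters 1 and 2]{BS}. The unweighted determinant of a strong
diagram was studied by Usui \cite[Section 3]{Usui} and by Greene and Levine
\cite[Section 2]{GL}, who point out the connection with P\'olya matrices.

As a by-product, the weighted determinant also gives the second theorem of
\cite{LL}, which is proved there by a graph-theoretic argument of Greene:

\begin{theorem} \label{thm:S3}
The only strong L-space with trivial first homology is $S^3$.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:S3}}

For an element $c$ of a left-ordered group, let $s(c)$ be the real number $1$,
$0$, or $-1$ according as $c>1$, $c=1$, or $c<1$. Multiplying on the left by
$c^{-1}$ shows that $s(c^{-1}) = -s(c)$.

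\begin{lemma} \label{lemma:balance}
If $c_1 \cdots c_k = 1$ in a left-ordered group, then $\sum_\ell w_\ell \,
s(c_\ell) = 0$ for some positive real numbers $w_1, \dots, w_k$.
\end{lemma}

\begin{proof}
If no $c_\ell$ is negative, or none is positive, then the sequence of partial
products $1,\, c_1,\, c_1c_2,\, \dots,\, c_1 \cdots c_k = 1$ is monotone, hence
constant. In this case every $s(c_\ell)$ is zero, and any weights will do.
Otherwise, let $1/w_\ell$ be the number of indices $m$ with $s(c_m) =
s(c_\ell)$. The sum is then $1-1=0$.
\end{proof}

We next fix notation. Let $\HH$ be a Heegaard diagram for $Y$, with oriented
curves $\alpha_1, \dots, \alpha_g$ and $\beta_1, \dots, \beta_g$. Let $P$ be the
set of points where an $\alpha$ curve crosses a $\beta$ curve, and let $\eta(p)
= \pm 1$ be the sign of the crossing at $p$. Then
\[
\pi_1(Y) = \langle a_1, \dots, a_g \mid b_1, \dots, b_g \rangle,
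\]
where $b_j$ is spelled by going once around $\beta_j$ and writing
$a_i^{\eta(p)}$ on passing a point $p$ of $\alpha_i$. By definition, $\CF(\HH)$
has as a basis the set $\Gens$ of tuples $\x = (x_1, \dots, x_g)$ such that $x_i
\in \alpha_i \cap \beta_{\sigma(i)}$ for a permutation $\sigma$. For such a
tuple, put $\eta(\x) = \sign(\sigma) \prod_i \eta(x_i)$.

Given a function $w \colon P \to \R$, define the $g \times g$ \emph{weighted
intersection matrix} $M(w)$ by
\[
M(w)_{i,j} = \sum_{p \in \alpha_i \cap \beta_j} \eta(p) \, w(p).
\]
Multiplying out the permutation expansion of its determinant gives
\begin{equation} \label{eq:det}
\det M(w) = \sum_{\x \in \Gens} \eta(\x) \, w(x_1) \cdots w(x_g).
\end{equation}

\begin{lemma} \label{lemma:invertible}
If $\HH$ is strong and $w$ is positive, then $M(w)$ is invertible.
\end{lemma}

\begin{proof}
Abelianizing the presentation of $\pi_1(Y)$ shows that $M(1)$ presents the
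finite group $H_1(Y;\Z)$. Therefore
\[
\Bigl\lvert \sum_{\x \in \Gens} \eta(\x) \Bigr\rvert = \abs{\det M(1)} =
\abs{H_1(Y;\Z)} = \abs{\Gens}.
\]
So $\Gens$ is nonempty and the signs $\eta(\x)$ all agree. For positive $w$, the
sum \eqref{eq:det} is thus nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\HH$ be a strong diagram for $Y$, and suppose that $\pi_1(Y)$ is
left-ordered. Apply Lemma \ref{lemma:balance} to each relator $b_j$. Each point
of $P$ accounts for exactly one letter of one relator, so the resulting weights
form a positive function $w$ on $P$, and for every $j$,
\[
0 = \sum_{i=1}^g \, \sum_{p \in \alpha_i \cap \beta_j} w(p) \,
s\bigl(a_i^{\eta(p)}\bigr) = \sum_{i=1}^g s(a_i) \, M(w)_{i,j}.
\]
By Lemma \ref{lemma:invertible}, $s(a_i) = 0$ for all $i$. Hence $\pi_1(Y)$ is
trivial, and so it is not left-orderable.
\end{proof}

For Theorem \ref{thm:S3}, we let the weights take either sign. They replace the
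graph-theoretic step of the proof in \cite{LL}; the destabilization that follows
is the same as there.

\begin{proof}[Proof of Theorem \ref{thm:S3}]
We show by induction on $g$ that a diagram with $\abs{\Gens} = 1$ presents
$S^3$. This is clear for $g=0$, so let $g>0$. The sum \eqref{eq:det} has just
one term, so $M(w)$ is invertible whenever $w$ is nowhere zero. If every
$\beta_j$ contained at least two points of $P$, we could choose a nowhere-zero
$w$ with $\sum_{p \in P \cap \beta_j} \eta(p) w(p) = 0$ for all $j$, and the
rows of $M(w)$ would add up to zero. Since $\Gens \neq \emptyset$, it follows
that some $\beta_j$ contains exactly one point $p$ of $P$, lying on $\alpha_i$,
say. This point belongs to every element of $\Gens$.

Working along $\alpha_i$ from $p$, remove each further crossing on $\alpha_i$ by
sliding the corresponding $\beta$ curve over $\beta_j$. The crossings on the
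other $\alpha$ curves are unaffected, because $\beta_j$ misses those curves. Now
$\alpha_i$ and $\beta_j$ meet once and avoid all other curves, so they can be
cancelled. This leaves a diagram of genus $g-1$ for the same manifold, again
with $\abs{\Gens} = 1$.
\end{proof}

\end{document}
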